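\documentclass[prd,onecolumn]{revtex4}
\usepackage{amsmath,amsfonts,amssymb,bm}
\begin{document}
\newcommand{\ii}{{\rm i}}
\newcommand{\ee}{{\rm e}}
\newcommand{\dd}{{\rm d}}
\newcommand{\Ai}{{\rm Ai}}
\newcommand{\K}{\mathcal{K}}

\title{Subthreshold muon pair production in laser-assisted electron-positron collisions\\ to all orders in the Coulomb interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the cross section of $e^+e^-\to\mu^+\mu^-$ in a strong laser wave at collision energies for which the reaction is classically forbidden at every laser phase. This regime has so far been described in Born approximation by an exponential with a fitted prefactor. At leading order of the threshold expansion, we include the laser field and the Coulomb attraction of the muons simultaneously to all orders. We obtain the exponent and the prefactor for any ellipticity, up to a mixed laser-Coulomb factor that is enclosed between explicit bounds. For circular polarization we also prove non-asymptotic bounds on the cross section and find the scaling function that governs the transition to the classically allowed regime. For previously studied x-ray parameters, the attraction more than doubles the energy-averaged cross section. At optical frequencies, true muonium opens an additional interaction regime, in which the Born approximation underestimates the pair yield by many orders of magnitude.
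\end{abstract}

\maketitle

\section{Introduction}

Near its threshold $2M$, where $M$ is the muon mass, the reaction $e^+e^-\to\mu^+\mu^-$ is shaped by the attraction between the slow muons. The continuum is enhanced by the Sommerfeld-Sakharov factor \cite{Sommerfeld}. Below it lie the levels of true muonium, whose ground state is bound by $E_b=M\alpha^2/4\approx1.4$\,keV \cite{Brodsky}. Both effects are contained in the Green function of the relative motion at zero separation \cite{Fadin}, which is the leading term of nonrelativistic QED \cite{Caswell}.

A laser wave modifies the reaction by exchanging photons with the colliding particles. This has been investigated for moderate intensities \cite{Nedoreshta} and for laser-boosted collisions \cite{Boosted}. Neutral resonances produced by laser-dressed leptons have been considered as well \cite{Boosted,Chen}. The threshold region was recently analyzed in Born approximation by Mahlin, Villalba-Ch\'avez and M\"uller \cite{Mahlin}. For a circularly polarized wave of frequency $\omega$ and intensity parameter $\xi$ they found three regimes. In the far-below threshold regime the energy gap $\Delta_p$ exceeds $2m\xi$, with $m$ the electron mass, and they approximated their numerical results for $\xi\gtrsim1$ by
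\begin{equation}
\label{fit}
\sigma\approx\sigma^{(0)}\exp\left(-\frac43\frac{(\Delta_p-2m\xi)^{3/2}}{\omega\sqrt{m\xi}}\right).
\end{equation}
They traced the exponent to the asymptotics of a Bessel function and fitted $\sigma^{(0)}$. In the other two regimes they used a phase average of the vacuum cross section, which fails near $\Delta_p=2m\xi$.

Field-induced emission of slow charged particles is a classic problem \cite{Akhmedov}, and Coulomb forces are known to enhance tunneling in atomic ionization \cite{Perelomov} and in electroabsorption by semiconductors \cite{Dow}. Since muons created below threshold are particularly slow, a large effect is to be expected here too. It is not obtained by simply multiplying the Born result with a Sommerfeld factor. Bound states contribute, and the laser acts on the muons while they attract each other.

In the present paper we treat both interactions to all orders. Our main result is the tunneling law \eqref{main}, which replaces Eq.~\eqref{fit}. It has no fit parameter, is not restricted to $\xi\gtrsim1$ or to $\Delta_p\approx2m\xi$, and holds for any ellipticity. For circular polarization it is supplemented by the two-sided inequality \eqref{sandwich} and by the transition formula \eqref{edge}. The latter shows that at optical frequencies even the exponent of Eq.~\eqref{fit} is changed by the Coulomb force. To our knowledge these results are new. Our derivation borrows from Mukherjee and Varadhan \cite{MV} the idea, developed for the polaron, of writing a Coulomb path weight as a mixture of Gaussian measures.

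We set $\hbar=c=4\pi\varepsilon_0=1$ and write $(ab)$ for the product of two four-vectors.

\section{Theoretical framework}

We adopt the collision geometry of Ref.~\cite{Mahlin}. The electron and positron have momenta $\pm p$ along the first axis, total four-momentum $P$ and energy gap $\Delta_p=2M-\sqrt{s_p}$, where $s_p=P^2$. The wave has $k^\mu=\omega(1,0,0,1)$, phase $\varphi=(kx)$ and potential
\begin{equation}
e\bm A=m\xi\,\bm n(\varphi),\qquad \bm n=(\cos\varphi,\;b\sin\varphi,\;0),\qquad 0\le b\le1 .
\end{equation}
Ref.~\cite{Mahlin} treats $b=1$. As there, we assume $|\Delta_p|,m\xi,\omega\ll M$ and replace the propagator of the annihilation photon by a constant.

The Volkov phases in the Born amplitude combine into $\exp[\ii\int^\varphi\dd\varphi'\,(\mathcal M^2-s)/2(kP)]$, where
\begin{equation}
\label{masses}
s(\varphi)=s_p-8m\xi p\cos\varphi+4m^2\xi^2\bm n^2,\qquad
\mathcal M^2(\varphi)=\frac{M^2+(\bm K_\perp-m\xi\bm n)^2}{u(1-u)}
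\end{equation}
are the instantaneous squared masses of the incoming and outgoing pairs. Here $\bm K_\perp$ is the transverse momentum of one muon and $u$ is its share of $(kP)$. Near threshold we put $u=\frac12+K_3/2M$ and obtain $\mathcal M^2\approx4M^2+4(\bm K-m\xi\bm n)^2$. The terms with $\bm n^2$ cancel in $\mathcal M^2-s$. To the same order the spinor factors are constant, the pair is created at zero separation, and the Coulomb exchanges are summed by adding $-4M\alpha/r$ to $\mathcal M^2$ \cite{Fadin,Caswell}.

Let $\Omega=(kP)/2M\approx\omega$ be the laser frequency in the rest frame of the muon pair. We measure lengths in units of $(M\Omega)^{-1/2}$ and define
\begin{equation}
\label{parameters}
\nu=\frac{4M^2-s_p-4m^2\xi^2}{2(kP)}\approx\frac{\Delta_p}{\omega},\qquad
z=\frac{4m\xi p}{(kP)}\approx\frac{2m\xi}{\omega},\qquad
\kappa=\frac{m^2\xi^2}{M\Omega},\qquad g=\alpha\sqrt{\frac M\Omega}.
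\end{equation}
The relative wave function of the muons then obeys
\begin{equation}
\label{model}
\ii\partial_\varphi\Psi=H(\varphi)\Psi+\ee^{\ii\nu\varphi+\ii z\sin\varphi}\delta^3(\bm r),\qquad
H(\varphi)=\bm q^2-2\sqrt\kappa\,\bm n(\varphi)\cdot\bm q+\kappa-\frac gr ,
\end{equation}
with $\bm q=-\ii\nabla$. The cross section, which counts free and bound pairs, is the mean growth rate of $\|\Psi\|^2$ multiplied by $2\pi\sigma_1$, where
\begin{equation}
\sigma_1=\frac{\pi\alpha^2}{2M^2}\sqrt{\frac\Omega M}.
\end{equation}
This constant is fixed by the vacuum Born cross section $\sigma_1\sqrt{-\nu}$. The far-below threshold regime is $\nu>z$.

Equation \eqref{model} is our physical approximation. The bounds and limits below are derived from it without further assumptions, and its accuracy is discussed at the end of Sec.~III.

Let $U(\varphi_2,\varphi_1)$ be the evolution operator of $H$, and let $|\bm0\rangle$ be the state $\delta^3(\bm r)$. For $b=1$ the Hamiltonian in the frame rotating with the field is the constant operator $H_R=H(0)-L_3$, with $L_3$ the angular momentum about the laser axis. The source is invariant under this rotation. Expanding it in Bessel functions and applying the golden rule gives
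\begin{equation}
\label{sum}
\sigma(\nu)=\sigma_1\sum_{n=-\infty}^\infty J_n^2(z)\,\varrho(n-\nu),\qquad
\varrho(E)=4\pi^2\langle\bm0|\delta(E-H_R)|\bm0\rangle\ge0 .
\end{equation}
For $\kappa=0$ the density $\varrho$ is the familiar Coulomb one,
\begin{equation}
\label{rhoC}
\varrho_C(E;g)=\frac{\pi g^3}{2}\sum_{j=1}^\infty\frac{1}{j^3}\,\delta\Big(E+\frac{g^2}{4j^2}\Big)+\frac{\pi g\,\Theta(E)}{1-\ee^{-\pi g/\sqrt E}} .
\end{equation}
We shall not need $\varrho$ for general $\kappa$ and $g$. It suffices to control the imaginary-time kernel
\begin{equation}
\K(2\theta)=4\pi^2\langle\bm0|U(-\ii\theta,\ii\theta)|\bm0\rangle,\qquad\theta>0,
\end{equation}
which we introduce for all $b$.

The continuation to complex phases requires some care, because $H_R$ is not bounded from below. We temporarily replace $\delta^3(\bm r)$ by a spherical Gaussian and $g/r$ by $\min(g/r,\Lambda)$. For ${\rm Im}\,\varphi_2\le0\le{\rm Im}\,\varphi_1$ we define $U$ by its Dyson series in the potential along the straight segment from $\varphi_1$ to $\varphi_2$. Put $d={\rm Im}(\varphi_1-\varphi_2)$. Since $\bm n$ is real on the real axis, the free propagator over a fraction $f$ of the segment has modulus at most
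\[
\exp[-fd\,(\bm q^2-C|\bm q|)]\le\exp(fd\,C^2/4),
\]
where $C$ is locally bounded in $\varphi_1,\varphi_2$. The series therefore converges locally uniformly. Hence $U$ is analytic in both half-planes and strongly continuous up to the real axes. The relations $U(\varphi_2,0)U(0,\varphi_1)=U(\varphi_2,\varphi_1)$ and $U(0,\varphi)^\dagger=U(\varphi^*,0)$ extend from real arguments.

For $b=1$ and real $\phi$ one has $4\pi^2\langle\bm0|U(\phi/2,-\phi/2)|\bm0\rangle=\int\dd E\,\varrho(E)\ee^{-\ii E\phi}$. The left side and the contribution of $E\ge0$ both continue to ${\rm Im}\,\phi<0$, and so does their difference, the contribution of $E<0$. The latter is also analytic for ${\rm Im}\,\phi>0$, so it is entire by Morera's theorem. A positive measure with an entire Fourier transform has all exponential moments. Thus
\begin{equation}
\label{laplace}
\K(\beta)=\int\dd E\,\varrho(E)\,\ee^{-\beta E}\qquad(b=1,\ \beta>0).
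\end{equation}

Along $\varphi=-\ii\tau$ the field is $\bm n=(\cosh\tau,-\ii b\sinh\tau,0)$, and
\[
H=(\bm q-\sqrt\kappa\,\bm n)^2-\kappa(1-b^2)\sinh^2\tau-g/r .
\]
The Dyson series then sums to the Feynman-Kac formula
\begin{equation}
\label{FK}
\K(2\theta)=\frac{\sqrt\pi}{2(2\theta)^{3/2}}\;\ee^{(1-b^2)v_2}\;\mathbb E\big[\ee^{W+\ii\ell_1+b\ell_2}\big],
\end{equation}
\[
W=g\int\frac{\dd\tau}{|\bm X(\tau)|},\qquad
\ell_1=\sqrt\kappa\int\cosh\tau\,\dd X_1,\qquad
\ell_2=\sqrt\kappa\int\sinh\tau\,\dd X_2 .
\]
The integrals run over $[-\theta,\theta]$. The symbol $\mathbb E$ denotes the average over Brownian bridges with $\bm X(\pm\theta)=\bm0$ and weight $\exp(-\frac14\int\dot{\bm X}^2\dd\tau)$. For such bridges $\frac12\mathbb E(\int F\,\dd X_j)^2=\int F^2\dd\tau-(\int F\dd\tau)^2/2\theta$. The quantities $v_j=\frac12\mathbb E\,\ell_j^2$ are therefore
\begin{equation}
\label{v12}
v_1=\kappa\Big(\theta+\sinh\theta\cosh\theta-\frac{2\sinh^2\theta}{\theta}\Big),\qquad
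v_2=\kappa(\sinh\theta\cosh\theta-\theta).
\end{equation}
For small $\theta$ they behave as $\frac2{45}\kappa\theta^5$ and $\frac23\kappa\theta^3$.

In Eq.~\eqref{FK} we have already removed the regularization. This is allowed by dominated convergence, since the Coulomb potential is in the Kato class and $\mathbb E\,\ee^{2W}$ is finite, uniformly in the end points of the bridge \cite{Simon}. Convergence of the Laplace transforms for all $\beta>0$ implies weak convergence of the measures $\ee^{-\beta E}\varrho(E)\dd E$ \cite{Curtiss}. The limit defines $\varrho$ for the point source and satisfies Eq.~\eqref{laplace}.

\section{Results and Discussion}

We begin with the far-below threshold regime and define $\theta>0$ by
\begin{equation}
\cosh\theta=\nu/z\approx\Delta_p/2m\xi .
\end{equation}
As a function of the gap, the cross section has channel closings and resonances that recur whenever $\nu$ changes by one. We therefore remove its exponential slope and average over one photon energy, at fixed $z$, $\kappa$ and $g$:
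\begin{equation}
\label{average}
\bar\sigma(\nu)=\int_{-1/2}^{1/2}\dd t\;\ee^{2\theta t}\,\sigma(\nu+t).
\end{equation}

Our main result is the following. For $z\to\infty$ at arbitrary fixed $\theta$, $\kappa$, $g$ and $b$,
\begin{equation}
\label{main}
\bar\sigma=\frac{\sigma_1\,S(\gamma)\,\ee^{\eta+\epsilon}}{8\sqrt{2\pi}\,z\,\theta^{3/2}\sinh\theta}\;
\ee^{-2z(\theta\cosh\theta-\sinh\theta)}\,\big[1+O(1/z)\big].
\end{equation}
This limit is consistent with the threshold expansion, because $m\xi/M\approx2\kappa/z$. The laser dressing of the muons enters through
\begin{equation}
\eta=v_2-v_1=2\kappa\Big(\frac{\sinh^2\theta}{\theta}-\theta\Big).
\end{equation}
Their attraction enters through $\gamma=g\sqrt{\theta/2}$ and
\begin{eqnarray}
\label{S}
S(\gamma)&=&8\sqrt\pi\,\gamma^3\sum_{j=1}^\infty\frac{\ee^{\gamma^2/j^2}}{j^3}
+4\sqrt\pi\,\gamma\int_0^\infty\frac{\ee^{-t}\,\dd t}{1-\ee^{-2\pi\gamma/\sqrt t}}\nonumber\\
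&=&1+2\sqrt\pi\,\gamma+4\sqrt\pi\sum_{l=2}^\infty\frac{\zeta(l)\,\gamma^l}{\Gamma(\frac{l-1}{2})}.
\end{eqnarray}
All terms involving both interactions are collected in $\epsilon$. It vanishes if $g=0$ or $\kappa=0$, and it always satisfies
\begin{equation}
\label{eps}
-b^2\min(v_2,v_3)\le\epsilon\le v_1,\qquad
v_3=\frac{\sqrt\pi}{6}\,\kappa\,\theta\sinh^2\!\theta\;\gamma\,S\big(\gamma/\sqrt2\big).
\end{equation}
The leading term of Eq.~\eqref{main} depends on the ellipticity only through $\epsilon$.

For circular polarization no limit needs to be taken. For all $\nu>z>0$, $\kappa$ and $g$ we have
\begin{equation}
\label{sandwich}
1-R\;\le\;\frac{\bar\sigma}{\sigma_1\,\K(2\theta)\,I_0^2(z\sinh\theta)\,\ee^{-2\nu\theta}}\;\le\;1,
\qquad
\K(2\theta)=\frac{\sqrt\pi\,S(\gamma)\,\ee^{\eta+\epsilon}}{2(2\theta)^{3/2}},
\end{equation}
where $I_0$ is the modified Bessel function and $R$ is given in Eq.~\eqref{R} below. The remainder $R$ is of order $1/(z\theta^3)$, uniformly for bounded $\theta$, $\gamma$ and $\kappa\theta^3$.

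The function $S$ is known. It is the Coulomb density matrix at contact divided by its free value \cite{Pollock}, and it also governs the thermal annihilation of heavy particles \cite{Laine}. It appears here because $J_n^2(z)$ falls like $\ee^{-2n\theta}$ near $n=\nu$. The incoming leptons thus populate the states of the muon pair with a Boltzmann weight of temperature $\Omega/2\theta$.

Equation \eqref{fit} corresponds to small $\theta$, where $\theta^2\approx(\Delta_p-2m\xi)/m\xi$ and the exponent of Eq.~\eqref{main} becomes $-\frac23z\theta^3$. In this limit the fit parameter is
\begin{equation}
\sigma^{(0)}\approx\frac{\sqrt{\pi/2}}{32}\,
\frac{\alpha^2\,\omega^{3/2}\,(m\xi)^{1/4}}{M^{5/2}\,(\Delta_p-2m\xi)^{5/4}}\;S(\gamma)\,\ee^{\eta+\epsilon}.
\end{equation}
For larger $\theta$ the two exponents differ already in Born approximation. At $\omega=0.05m$, $\xi=1$ and $\Delta_p=6m$, for instance, Eq.~\eqref{main} has the exponent $-199.6$, whereas Eq.~\eqref{fit} has $-213.3$.

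To see the size of the Coulomb effect, we evaluate our formulas at $\omega=0.05m$, $\xi=2.5$, $\Delta_p=6m$ and $b=1$, the parameters of Fig.~6(a) in Ref.~\cite{Mahlin}. Here $z=100$, $\nu=120.27$, $\kappa=0.613$ and $g=0.473$, which gives
\[
\theta=0.6264,\quad\gamma=0.2646,\quad S=2.610,\quad\eta=0.106,\quad v_1=0.0028,\quad v_3=0.026 .
\]
If the attraction is switched off, Eq.~\eqref{main} is equivalent at this point to Eq.~\eqref{fit} with $\sigma^{(0)}=6.3\times10^{-11}$\,b. This lies within the range $(4.6$--$6.7)\times10^{-11}$\,b of the fits in Ref.~\cite{Mahlin}. With the attraction, the result is multiplied by
\begin{equation}
2.54\le S\,\ee^\epsilon\le2.62 .
\end{equation}
Moreover, Eqs.~\eqref{R} and \eqref{D} give $R<0.16$, so that Eq.~\eqref{sandwich} places $\bar\sigma$ between $6.3\times10^{-18}$\,b and $7.9\times10^{-18}$\,b. For $g=0$ the same inequality gives $\bar\sigma<3.1\times10^{-18}$\,b. The Born approximation therefore misses more than half of the averaged cross section.

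We now derive these statements, starting with the kernel. For $\kappa=0$, Eqs.~\eqref{rhoC}, \eqref{laplace} and \eqref{FK} show that $\mathbb E\,\ee^W$ equals the first line of Eq.~\eqref{S}. The second line follows from the Coulomb Green function at the origin, which for $E=-\varkappa^2$ equals $-[\varkappa+g\ln\varkappa+g\,\psi(1-g/2\varkappa)]/4\pi$ up to a constant. One expands the digamma function $\psi$ in powers of $g$ and inverts the Laplace transform term by term. In particular, $S$ is increasing.

For general $\kappa$ and $b$ we define $\epsilon$ by the second relation in Eq.~\eqref{sandwich}. With $\langle F\rangle_C=\mathbb E[F\ee^W]/\mathbb E\,\ee^W$, Eq.~\eqref{FK} becomes
\begin{equation}
\label{epsdef}
\ee^\epsilon=\ee^{v_1-b^2v_2}\,\big\langle\ee^{\ii\ell_1+b\ell_2}\big\rangle_C .
\end{equation}
Following Ref.~\cite{MV}, we expand $\ee^W$ and use $1/r=(2/\sqrt\pi)\int_0^\infty\dd a\,\ee^{-a^2r^2}$:
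\begin{equation}
\ee^W=\sum_{N=0}^\infty\frac{(2g/\sqrt\pi)^N}{N!}\int\prod_{j=1}^N\dd\tau_j\,\dd a_j\;
\exp\Big(-\sum_{j=1}^Na_j^2\,\bm X^2(\tau_j)\Big).
\end{equation}
Each integrand adds a nonnegative quadratic form to the action of the bridge. Hence $\langle\cdot\rangle_C$ is a mixture, with positive weights, of centered Gaussian measures. In each of them the three Cartesian components are independent and identically distributed, and their covariance is no larger than that of the free bridge.

In one such Gaussian measure the average of $\ee^{\ii\ell_1+b\ell_2}$ is $\exp(-v_1'+b^2v_2')$ with $0\le v_j'\le v_j$. Summing over the mixture, we find
\begin{equation}
\label{mix}
\ee^{-v_1}\langle\ee^{b\ell_2}\rangle_C\le\langle\ee^{\ii\ell_1+b\ell_2}\rangle_C\le\langle\ee^{b\ell_2}\rangle_C,
\qquad1\le\langle\ee^{b\ell_2}\rangle_C\le\ee^{b^2v_2}.
\end{equation}
By Eq.~\eqref{epsdef} this proves $-b^2v_2\le\epsilon\le v_1$.

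To obtain the lower bound involving $v_3$, we complete the square in $-\frac14\int\dot X_2^2\,\dd\tau+b\ell_2$. This shifts the bridge along the second axis by $h(\tau)=2b\sqrt\kappa\,(\cosh\tau-\cosh\theta)$. Jensen's inequality then gives
\begin{equation}
\label{jensen}
\langle\ee^{b\ell_2}\rangle_C=\ee^{b^2v_2}\big\langle\ee^{W[\bm X+\bm h]-W[\bm X]}\big\rangle_C
\ge\exp\Big(b^2v_2-\big\langle W[\bm X]-W[\bm X+\bm h]\big\rangle_C\Big).
\end{equation}
Let $\mathcal P_\tau(r)$ be the probability density of $\bm X(\tau)$ under $\langle\cdot\rangle_C$. As a mixture of centered isotropic Gaussians, it is spherically symmetric and largest at $r=0$. The angular average of $1/|\bm r+\bm h|$ is $1/\max(r,|h|)$, so
\begin{equation}
\Big\langle\frac1{|\bm X|}-\frac1{|\bm X+\bm h|}\Big\rangle_C
=\int_{r<|h|}\dd^3r\;\mathcal P_\tau(r)\Big(\frac1r-\frac1{|h|}\Big)\le\frac{2\pi}{3}\,h^2\,\mathcal P_\tau(0).
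\end{equation}
By the Markov property, $\mathcal P_\tau(0)=Q(\theta+\tau)Q(\theta-\tau)/Q(2\theta)$, where $Q(\beta)=(4\pi\beta)^{-3/2}S(g\sqrt\beta/2)$. One of the times $\theta\pm\tau$ is at most $\theta$ and the other is at most $2\theta$. Since $S(\gamma)$ and $\sinh\tau/\tau$ increase for positive arguments,
\[
\mathcal P_\tau(0)\le S\big(\gamma/\sqrt2\big)\Big[\frac{\theta}{2\pi(\theta^2-\tau^2)}\Big]^{3/2},\qquad
|h|\le b\sqrt\kappa\;\frac{\sinh\theta}{\theta}\,(\theta^2-\tau^2).
\]
With $\int\dd\tau\sqrt{\theta^2-\tau^2}=\pi\theta^2/2$ it follows that $\langle W[\bm X]-W[\bm X+\bm h]\rangle_C\le b^2v_3$. Together with Eqs.~\eqref{epsdef}, \eqref{mix} and \eqref{jensen}, this completes the proof of Eq.~\eqref{eps}.

Next we connect the kernel with the cross section for $b=1$. Let $\lambda=z\sinh\theta$, and let $\langle\cdot\rangle_\phi$ be the average over $|\phi|\le\pi$ with the normalized weight $\ee^{\lambda\cos\phi}/2\pi I_0(\lambda)$. Shifting the contour of Bessel's integral by $\ii\theta$ yields
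\begin{equation}
\label{bessel}
J_n(z)=\ee^{-n\theta}I_0(\lambda)\,c_n,\qquad c_n=\langle\cos(n\phi-z\cosh\theta\sin\phi)\rangle_\phi .
\end{equation}
Because $z\cosh\theta=\nu$ and $c_n^2\ge2c_n-1$, we have
\begin{equation}
\label{cn}
1-\big\langle[(n-\nu)\phi+\nu(\phi-\sin\phi)]^2\big\rangle_\phi\le c_n^2\le1 .
\end{equation}
We insert Eq.~\eqref{sum} into Eq.~\eqref{average} and substitute $E=n-\nu-t$. The intervals belonging to different $n$ tile the real axis, so that
\begin{equation}
\label{tile}
\bar\sigma=\sigma_1I_0^2(\lambda)\,\ee^{-2\nu\theta}\int\dd E\,\varrho(E)\,\ee^{-2\theta E}\,c^2_{n(E)},
\end{equation}
where $n(E)$ is the integer nearest to $\nu+E$.

Now use Eqs.~\eqref{laplace} and \eqref{cn}, the estimates $|n-\nu|\le|E|+\frac12$ and $|\phi-\sin\phi|\le|\phi|^3/6$, and Minkowski's inequality. The result is Eq.~\eqref{sandwich} with
\begin{equation}
\label{R}
R=\Big[\big(D+\tfrac12\big)\langle\phi^2\rangle_\phi^{1/2}+\frac\nu6\langle\phi^6\rangle_\phi^{1/2}\Big]^2 .
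\end{equation}
Here $D^2$ is the mean of $E^2$ with the weight $\varrho(E)\ee^{-2\theta E}/\K(2\theta)$. From $\theta^2E^2\le2\cosh\theta E-2$ we get
\begin{equation}
\label{D}
\theta^2D^2\le\frac{\K(\theta)+\K(3\theta)}{\K(2\theta)}-2 ,
\end{equation}
and the right side is bounded explicitly by means of Eq.~\eqref{eps}. In the example above, $D<1.55$, $\langle\phi^2\rangle_\phi=0.0151$ and $\langle\phi^6\rangle_\phi=5.2\times10^{-5}$.

In general, $D=O(1/\theta)$ for bounded $\theta$, $\gamma$ and $\kappa\theta^3$, and $\langle\phi^{2j}\rangle_\phi=O(\lambda^{-j})$. Hence $R=O(1/z\theta^3)$. With $I_0^2(\lambda)=\ee^{2\lambda}[1+O(1/\lambda)]/2\pi\lambda$ we arrive at Eq.~\eqref{main} for $b=1$.

For $b<1$ there is no rotating frame, but the contour can be shifted in the state vector itself. We work with the regularized problem of Sec.~II and put $\Phi(\varphi)=U(0,\varphi)|\bm0\rangle$. Write $\ee^{2\pi\ii\nu}U(0,2\pi)=\ee^{-2\pi\ii T}$, with $T$ self-adjoint and $\|T\|\le\frac12$. Then $\ee^{\ii(\nu+T)\varphi+\ii z\sin\varphi}\Phi(\varphi)$ is $2\pi$-periodic, and we call its Fourier coefficients $\Phi_l$.

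At the gap $\nu+t$, the source term of Eq.~\eqref{model} in the interaction picture is $\sum_l\ee^{\ii(t-T+l)\varphi}\Phi_l$. For $|t|<\frac12$ only $l=0$ is resonant, which gives $\sigma(\nu+t)=4\pi^2\sigma_1\langle\Phi_0|\delta(t-T)|\Phi_0\rangle$ and $\bar\sigma=4\pi^2\sigma_1\|\ee^{\theta T}\Phi_0\|^2$. Moving the integral for $\Phi_0$ to the line $\varphi=\pi+\phi+\ii\theta$, we obtain
\begin{equation}
\bar\sigma=4\pi^2\sigma_1I_0^2(\lambda)\,\ee^{-2\nu\theta}\,
\Big\|\big\langle\ee^{\ii\nu(\phi-\sin\phi)+\ii T\phi}\,\Phi(\pi+\phi+\ii\theta)\big\rangle_\phi\Big\|^2 .
\end{equation}

The norm $\|\Phi(\varphi)\|^2=\langle\bm0|U(\varphi^*,\varphi)|\bm0\rangle$ is a Feynman-Kac average of $\ee^W$ times the exponential of a linear functional. By the Cauchy-Schwarz inequality it is bounded on compact subsets of the upper half-plane, uniformly in the regularization. Cauchy's formula bounds $\Phi'$ and $\Phi''$ in the same way. We may therefore expand in $\phi$ and in $\nu(\phi-\sin\phi)$. The first-order terms are odd and drop out, and the rest is $O(\langle\phi^2\rangle_\phi+\nu^2\langle\phi^6\rangle_\phi)=O(1/z)$. Finally, $4\pi^2\|\Phi(\pi+\ii\theta)\|^2=\K(2\theta)$, because the sign change of $\bm n$ under $\varphi\to\varphi+\pi$ is undone by $\bm r\to-\bm r$. This proves Eq.~\eqref{main} for all $b$.

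We turn to the boundary of the far-below threshold regime, where $z\theta^3$ is no longer large, and take $b=1$. The natural variables are
\begin{equation}
w=\Big(\frac z2\Big)^{1/3},\qquad
y=\frac{\nu-z}{w}\approx\frac{\Delta_p-2m\xi}{(m\xi\omega^2)^{1/3}},\qquad G=\frac{g}{\sqrt w}.
\end{equation}
In this region we use the average \eqref{average} without the factor $\ee^{2\theta t}$, which tends to one. For $z\to\infty$ and $\kappa/z\to0$, at any fixed real $y$ and $G\ge0$, we find
\begin{equation}
\label{edge}
\frac{\sqrt w\,\bar\sigma}{\sigma_1}\to F(y,G)=\int\dd t\,\varrho_C(t;G)\,\Ai^2(y+t)
=\frac1{8\pi\ii}\int_{1-\ii\infty}^{1+\ii\infty}\frac{\dd\beta}{\beta^2}\,
S\Big(\frac{G\sqrt\beta}{2}\Big)\,\ee^{\beta^3/12-\beta y}.
\end{equation}

To show this, we start from $\bar\sigma=\sigma_1\int\dd E\,\varrho(E)J^2_{n(E)}(z)$, obtained like Eq.~\eqref{tile}, and put $E=wt$. The density $w^{-1/2}\varrho(wt)$ has the Laplace transform $w^{-3/2}\K(\beta/w)$. At $\theta=\beta/2w$ both $v_1$ and $v_2$ are $O(\kappa/z)$. By Eq.~\eqref{eps} the transform therefore tends, for every $\beta>0$, to $\frac12\sqrt\pi\,\beta^{-3/2}S(G\sqrt\beta/2)$, which is the transform of $\varrho_C(t;G)$. Hence $\ee^{-2t}w^{-1/2}\varrho(wt)\,\dd t$ converges weakly to $\ee^{-2t}\varrho_C(t;G)\,\dd t$ \cite{Curtiss}.

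The remaining factor is $\ee^{2t}w^2J^2_{n(wt)}(z)$. It converges to $\ee^{2t}\Ai^2(y+t)$, uniformly on bounded intervals \cite{AS}. It is also uniformly bounded, as Eq.~\eqref{bessel} with $\theta=1/w$ and $|c_n|\le1$ shows. This proves the first form of Eq.~\eqref{edge}. The second follows from $\Ai^2(y)=(4\pi^{3/2}\ii)^{-1}\int\dd\beta\,\beta^{-1/2}\ee^{\beta^3/12-\beta y}$, taken along the same line.

In Born approximation Eq.~\eqref{edge} reduces to
\begin{equation}
F(y,0)=2^{-8/3}\int_Y^\infty\dd t\,(t-Y)\,\Ai(t),\qquad Y=2^{2/3}y .
\end{equation}
For $y\to\infty$ this function decays with the exponent of Eq.~\eqref{fit}. For $y\to-\infty$ it approaches $|y|/4$, which is the phase average of Ref.~\cite{Mahlin} near its onset. It thus joins the two descriptions. At the classical boundary $y=0$, termwise integration of the series \eqref{S} gives
\begin{equation}
F(0,G)=0.04076\,(1+2.581\,G+3.363\,G^2+2.919\,G^3+\dots).
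\end{equation}
For $\omega=0.05m$ and $\xi=2.5$ one has $G=0.246$, and the attraction raises $F$ by a factor of $1.9$.

At low frequencies the change is qualitative. The ratio of the binding energy to the width of the transition region is
\begin{equation}
B=\frac{G^2}{4}\approx\frac{E_b}{(m\xi\omega^2)^{1/3}},
\end{equation}
and it exceeds one for $\omega<74\,{\rm eV}/\sqrt\xi$. Keeping only the ground state in Eq.~\eqref{edge} gives
\begin{equation}
\label{ground}
F(y,G)\ge\frac{\pi G^3}{2}\,\Ai^2(y-B).
\end{equation}
For $B\gg1$ and $y\ge B$ this term dominates, because the rest of the spectrum lies at least $3B/4$ higher.

The three regimes of Ref.~\cite{Mahlin} are then joined by a fourth one, $2m\xi<\Delta_p<2m\xi+E_b$, in which bound pairs are formed without exponential suppression. Beyond it, the gap $\Delta_p-2m\xi$ in Eq.~\eqref{fit} is replaced by $\Delta_p-2m\xi-E_b$. For $\omega=1.55$\,eV and $\xi=1$, for example, $B=13.2$. At $y=B$, that is $1.4$\,keV below the classical boundary, Eq.~\eqref{ground} corresponds to $3\times10^{-9}$\,b, while $F(y,0)$ gives less than $10^{-40}$\,b. The transfer of Eq.~\eqref{fit} to optical frequencies suggested in Ref.~\cite{Mahlin} is therefore limited to the Born approximation.

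It remains to comment on the accuracy of Eq.~\eqref{model}. One might worry that the nonrelativistic expansion of $\mathcal M^2$ causes an error which is magnified by the large exponent. At Born level this can be checked directly. We keep $\mathcal M^2$ from Eq.~\eqref{masses} unexpanded and integrate $\exp[-\int\dd\tau\,(\mathcal M^2-4M^2)/2(kP)]$ with the exact measure $\dd u\,\dd^2K_\perp/[u(1-u)]$. With $4u(1-u)=1/(1+t^2)$, the result is proportional to
\[
\ee^{\eta}\int\frac{\dd t}{(1+t^2)^{3/2}}\,\exp\Big[-\Big(\frac{2\theta M}{\Omega}-\eta\Big)t^2\Big].
\]
The factor $\ee^\eta$ is unchanged. Only the prefactor is modified, at relative orders $\Omega/\theta M$ and $(m\xi\sinh\theta/M)^2$.

By the usual power counting, the spinor, propagator and flux factors give further corrections of relative order $\Delta_p/M$ and $m\xi/M$, which amount to a few percent in our examples. We have also omitted radiative corrections that are not enhanced by the inverse muon velocity, as well as the annihilation width of true muonium. Photon emission by the incoming leptons is logarithmically enhanced and would have to be included, together with the beam energy spread, in a comparison with experiment. None of these effects is covered by the bounds \eqref{eps} and \eqref{sandwich}. Our cross section is inclusive, and we have not determined which fraction of the bound pairs is later ionized by the laser.

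\section{Conclusion}

We have derived the subthreshold cross section of laser-assisted $e^+e^-\to\mu^+\mu^-$ at leading order of the threshold expansion, with the laser field and the Coulomb attraction both included to all orders. The tunneling law \eqref{main} determines the exponent and the previously fitted prefactor for any ellipticity. Its only non-explicit factor is enclosed by the bounds \eqref{eps}, which differ by about three percent in the x-ray example considered. In that example the attraction more than doubles the averaged cross section.

For circular polarization, the scaling function \eqref{edge} describes the transition to the classically allowed regime. It shows that the Coulomb force becomes more important as the laser frequency decreases. In optical fields the onset of tunneling is set by the ground state of true muonium rather than by the free-pair threshold.

\end{document}
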